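\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Br}{\overline{B}_r}

\begin{document}

\title{Nonlocal solutions of parabolic equations\\
by Schauder's fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note concerns semilinear parabolic equations on bounded domains, with
Dirichlet boundary data and with initial conditions that are nonlocal in time,
such as the mean value and multipoint conditions. We give a short proof of the
existence and localization theorem of Benedetti, Malaguti and Taddei for these
problems, including its abstract form in reflexive Banach spaces. The unknown is
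the pair formed by the initial value and the forcing term. In these variables,
after a radial truncation, the fixed point operator turns weak convergence into
strong convergence, so Schauder's theorem applies directly. A maximum argument
then removes the truncation. The proof needs no approximating problems, no
equicontinuity estimates, no degree theory and no regularity of the bounding
function.

\vspace{0.5cm}
\noindent\textbf{AMS Subject Classification:} Primary 35K20. Secondary 34B10,
34G20, 47H10.

\smallskip
\noindent\textbf{Keywords:} Parabolic equations; nonlocal initial conditions;
compact semigroups; Schauder's theorem; bounding functions.
\end{abstract}

\section{Introduction}\label{s:intro}

We consider the reaction-diffusion equation
\begin{equation}\label{e:PE}
\frac{\partial u}{\partial t}
=\sum_{i,j=1}^d\frac{\partial}{\partial\xi_i}
 \Big(a_{ij}(\xi)\frac{\partial u}{\partial\xi_j}\Big)
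+\int_D k(\xi,y)u(t,y)\,dy-bu+g(t,u)
\end{equation}
for $u=u(t,\xi)$, $t\in[0,T]$, $\xi\in D$, together with the boundary condition
\begin{equation}\label{e:D}
u(t,\xi)=0,\qquad t\in[0,T],\ \xi\in\partial D.
\end{equation}
Here $b>0$, and $D\subset\R^d$ is a bounded domain of measure $|D|$. The setting
is that of Benedetti, Malaguti and Taddei \cite{BMT}. The boundary of $D$ is
regular enough for the classical $L^p$ theory recalled in
Section~\ref{s:prelim}, and for some $C_0>0$
\begin{equation}\label{e:elliptic}
a_{ij}=a_{ji}\in C^1(\overline D),\qquad
\sum_{i,j=1}^d a_{ij}(\xi)\sigma_i\sigma_j\ge C_0|\sigma|^2
\quad(\xi\in\overline D,\ \sigma\in\R^d).
\end{equation}
The function $g\colon[0,T]\times\R\to\R$ is continuous,
$k\in L^\infty(D\times D)$, and there are $L>0$ and $\beta\in(0,1)$ with
\begin{equation}\label{e:gk}
|g(t,s)-g(t,s')|\le L\max\{|s-s'|^\beta,|s-s'|\},
\qquad 0\le k\le1\ \text{ a.e.},
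\end{equation}
for all $t\in[0,T]$ and $s,s'\in\R$.

Fix $1<p<\infty$. Let $A_p$ be the second order operator in \eqref{e:PE}, acting
in $L^p(D)$ with domain $W^{2,p}(D)\cap W^{1,p}_0(D)$, and put
\begin{equation}\label{e:F}
F(t,\eta)(\xi):=\int_D k(\xi,y)\eta(y)\,dy+g(t,\eta(\xi)),\qquad \eta\in L^p(D).
\end{equation}
We call $u$ a \emph{solution} of \eqref{e:PE}-\eqref{e:D} when
$x(t):=u(t,\cdot)$ is a mild solution in $L^p(D)$ (Definition~\ref{d:mild}) of
\begin{equation}\label{e:AbPE}
x'(t)=A_px(t)-bx(t)+F(t,x(t)),\qquad t\in[0,T].
\end{equation}

\smallskip
Instead of prescribing $u(0,\cdot)$, we impose either the mean value condition
\begin{equation}\label{e:mean}
u(0,\cdot)=\frac1T\int_0^Tu(t,\cdot)\,dt
\end{equation}
or the multipoint condition
\begin{equation}\label{e:multi}
u(0,\cdot)=\sum_{i=1}^q\alpha_iu(t_i,\cdot),
\qquad t_i\in(0,T],\ \alpha_i\in\R,
\end{equation}
which covers the periodic and antiperiodic problems. Parabolic equations with
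such conditions were studied by Deng \cite{Deng} and Pao \cite{Pao}, among
others; a longer account is in \cite{BMT}. Our aim is a short proof of the
following result.

\begin{theorem}[{\cite[Theorem 1.1]{BMT}}]\label{t:PE}
Let \eqref{e:elliptic} and \eqref{e:gk} hold and let $b>L+|D|$. Then
\eqref{e:PE}-\eqref{e:D} has
\begin{itemize}
\item[(i)] a solution which satisfies \eqref{e:mean};
\item[(ii)] a solution which satisfies \eqref{e:multi}, whenever
$\sum_{i=1}^q|\alpha_i|\le1$.
\end{itemize}
\end{theorem}

In \cite{BMT} this is deduced from an abstract theorem on the condition
$x(0)=M(x)$ in a reflexive space $E$, where $M$ may be nonlinear and noncompact.
We prove that theorem in full as well, under a weaker hypothesis
(Theorem~\ref{t:main}).

There are two obstacles. The usual integral operator on $C([0,T],E)$ need not be
compact, because the semigroup is compact only at positive times. Nor need it map
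a ball into itself. The original proof freezes the trajectory on $[0,1/m]$,
solves the modified problems by the Leray-Schauder degree and a theory of
bounding functions, and recovers a solution by a diagonal argument as
$m\to\infty$.

Here the fixed point problem is posed for the \emph{data} of the trajectory,
namely its initial value and its forcing term, which range over a reflexive
space. Weak convergence of the data gives strong convergence of the trajectories
at every positive time, and this is exactly what the hypothesis on $M$ requires.
So the first obstacle disappears. The second is removed by truncation and a
maximum argument. Both parts rest on the single identity \eqref{e:split}.

Section~\ref{s:prelim} contains the one lemma on mild solutions that we need. The
abstract theorem is proved in Section~\ref{s:abstract}, where we also discuss the
closest earlier work and the origin of the tools. Theorem~\ref{t:PE} follows in
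Section~\ref{s:application}, and Section~\ref{s:bounding} relates our hypothesis
to bounding functions. No result of \cite{BMT} is used.

\smallskip
All Banach spaces are real. We write $\Br$ for the closed ball of $E$ with centre
$0$ and radius $r$, and $\rightharpoonup$ for weak convergence.

\section{Notation and preliminary results}\label{s:prelim}

We use the following textbook facts.
\begin{itemize}
\item[(a)] (Schauder's theorem.) A continuous map of a nonempty closed convex
subset of a Banach space into itself has a fixed point if its range is relatively
compact.
\item[(b)] If $E$ is reflexive, so is $L^2([0,T],E)$ \cite[Section IV.1]{DU}.
Bounded sequences in a reflexive space have weakly convergent subsequences.
\item[(c)] Under \eqref{e:elliptic}, $A_p$ generates an analytic semigroup of
contractions on $L^p(D)$ \cite[Chapter 7, Theorem 3.6]{Pazy}.
\end{itemize}

A $C_0$-semigroup $\{S(t)\}_{t\ge0}$ is called \emph{compact} when $S(t)$ is a
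compact operator for each $t>0$. The semigroup in (c) is compact. Indeed, for
$t>0$ analyticity gives $S(t)L^p(D)\subset D(A_p)\subset W^{1,p}_0(D)$. By the
closed graph theorem $S(t)$ is bounded from $L^p(D)$ to $W^{1,p}_0(D)$, and the
latter space embeds compactly in $L^p(D)$ by Rellich's theorem.

\smallskip
Let now $\{S(t)\}_{t\ge0}$ be any compact $C_0$-semigroup of contractions on a
Banach space $E$. For $v\in E$ and $\psi\in L^1([0,T],E)$, the function
$x(t)=S(t)v+\int_0^tS(t-s)\psi(s)\,ds$ is continuous on $[0,T]$, and the
semigroup law gives
\begin{equation}\label{e:split}
x(t)=S(h)x(t-h)+\int_{t-h}^tS(t-s)\psi(s)\,ds,\qquad 0<h\le t\le T.
\end{equation}
Given a scalar weight $w\in L^2(0,T)$, we associate with each pair
$z=(v,\varphi)$ in $Z:=E\times L^2([0,T],E)$ the trajectory
\begin{equation}\label{e:xz}
x_z(t):=S(t)v+\int_0^tS(t-s)\,w(s)\varphi(s)\,ds,\qquad t\in[0,T].
\end{equation}

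\begin{lemma}\label{l:weak}
If $z_n\rightharpoonup z$ in $Z$, then $x_{z_n}(t)\to x_z(t)$ in norm for every
$t\in(0,T]$.
\end{lemma}

\begin{proof}
For each $t\in[0,T]$ the map $z\mapsto x_z(t)$ is linear, and it is bounded by
the Cauchy-Schwarz inequality. We may therefore assume $z=0$, and then
$x_{z_n}(t)\rightharpoonup0$ for all $t\in[0,T]$. Write $z_n=(v_n,\varphi_n)$ and
$C:=\sup_n\|\varphi_n\|_{L^2}<\infty$. For $0<h\le t$, \eqref{e:split} yields
\[
\|x_{z_n}(t)\|\le\|S(h)x_{z_n}(t-h)\|+C\,\|w\|_{L^2(t-h,t)}.
\]
The first term on the right tends to $0$ as $n\to\infty$, since $S(h)$ is
compact. The second does not depend on $n$ and tends to $0$ with $h$.
\end{proof}

\section{The nonlocal problem in Banach spaces}\label{s:abstract}

Let $E$ be a reflexive Banach space and $M\colon C([0,T],E)\to E$. We study
\begin{align}
x'(t)&=Ax(t)+f(t,x(t)),\qquad t\in[0,T],\label{e:eq}\\
x(0)&=M(x).\label{e:nonlocal}
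\end{align}
Any other compact interval reduces to $[0,T]$ by a translation. For a fixed
$r>0$ we assume:
\begin{itemize}
\item[$(A)$] $A$ generates a compact $C_0$-semigroup of contractions
$\{S(t)\}_{t\ge0}$ on $E$;
\item[$(f)$] $f\colon[0,T]\times E\to E$ is continuous, and there is
$\nu\in L^1(0,T)$ with $\|f(t,x)\|\le\nu(t)$ for a.a.\ $t$ and all $x\in\Br$;
\item[$(m_0)$] $M$ maps $C([0,T],\Br)$ into $\Br$;
\item[$(m_1)$] $M(x_n)\to M(x)$ whenever $x_n\in C([0,T],\Br)$,
$x\in C([0,T],E)$ and $x_n(t)\to x(t)$ for every $t\in(0,T]$.
\end{itemize}
These are the assumptions of \cite{BMT}, except that the bound in $(f)$ is
required there on every bounded set.

\begin{defn}\label{d:mild}
A mild solution of \eqref{e:eq} is a function $x\in C([0,T],E)$ such that
\[
x(t)=S(t)x(0)+\int_0^tS(t-s)f(s,x(s))\,ds,\qquad t\in[0,T].
\]
\end{defn}

Problem \eqref{e:eq}-\eqref{e:nonlocal} goes back to Byszewski \cite{By}.
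Noncompact maps $M$ were treated, under growth restrictions on $f$, by Liang, Liu
and Xiao \cite{LLX} and by Zhu and Li \cite{ZL}. When $M$ is linear, one may try
to eliminate it by inverting $v\mapsto v-M(S(\cdot)v)$, as in \cite{CPR}. The
later works closest to \cite{BMT} that we know of keep a continuation or degree
argument. Benedetti and Ciani \cite{BC} combine it with an approximation scheme,
and Colao and Muglia \cite{CM} with a finite dimensional reduction. Malaguti and
Perrotta \cite{MP} apply it to multivalued conditions, using the duality mapping.
These papers have extensions in view which we do not pursue.

The tools used below are classical. Taking the forcing term as the unknown and
exploiting weak compactness is a familiar device for evolution inclusions; see
Vrabie \cite{Vr} and, for nonlocal conditions, Paicu and Vrabie \cite{PV}.
Lemma~\ref{l:weak} is a pointwise form of the compactness theorem of Baras,
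Hassan and V\'eron \cite{BHV}, proved by the splitting familiar from
\cite[Section 6.2]{Pazy}. Radial truncation followed by an a priori bound is the
method of solution tubes; see Frigon and O'Regan \cite{FO}. What we add is the
observation that, with the initial value included among the unknowns, $(m_1)$
makes the fixed point operator compact, so that these tools suffice.

\smallskip
The remaining hypothesis of \cite{BMT} involves the following notion.

\begin{defn}\label{d:bf}
A bounding function for \eqref{e:eq} on $\Br$ is a map $V\colon E\to\R$ such that
\begin{itemize}
\item[(V1)] $V(x)=0$ if $\|x\|=r$, and $V(x)\le0$ if $\|x\|<r$;
\item[(V2)] $\displaystyle\liminf_{h\to0^-}\frac{V(x+hf(t,x))}{h}<0$ for
$t\in(0,T]$ and $\|x\|=r$.
\end{itemize}
\end{defn}

We use only one consequence of the existence of such a function
(Proposition~\ref{p:bf}):
\begin{itemize}
\item[$(T)$] $\|x-hf(t,x)\|\ge r$ for all $h>0$, $t\in(0,T]$ and $\|x\|=r$.
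\end{itemize}

\begin{theorem}\label{t:main}
Assume $(A)$, $(f)$, $(m_0)$ and $(m_1)$. Suppose that \eqref{e:eq} has a
bounding function on $\Br$ or, more generally, that $(T)$ holds. Then
\eqref{e:eq}-\eqref{e:nonlocal} has a mild solution $x\in C([0,T],\Br)$.
\end{theorem}

The case of a locally Lipschitz bounding function is \cite[Theorem 3.1]{BMT}.

\begin{proof}
Let $\rho(y):=ry/\max\{r,\|y\|\}$ be the radial retraction of $E$ onto $\Br$. It
is continuous. For $x\in C([0,T],E)$ we write $\rho x$ for $\rho\circ x$.

\medskip
\noindent STEP 1. \emph{The truncated problem has a solution.} We may assume
$\nu\ge1$. Take $w:=\sqrt\nu$ in \eqref{e:xz} and define $\Phi\colon Z\to Z$ by
\[
\Phi(z):=\Big(M(\rho x_z),\ \frac{f(\cdot,\rho x_z(\cdot))}{w(\cdot)}\Big).
\]
The first component lies in $\Br$ by $(m_0)$, and the second has norm at most
$w(t)$ at a.a.\ $t$ by $(f)$. Hence $\Phi$ takes its values in the bounded closed
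convex set
\[
K:=\Br\times\{\varphi:\ \|\varphi\|_{L^2}\le\|w\|_{L^2}\}.
\]
Let $z_n\rightharpoonup z$. By Lemma~\ref{l:weak},
$\rho x_{z_n}(t)\to\rho x_z(t)$ for every $t\in(0,T]$. It follows that
$\Phi(z_n)\to\Phi(z)$ in norm: for the first component this is $(m_1)$, and for
the second it is dominated convergence. Thus $\Phi$ is continuous and, as $Z$ is
reflexive, $\Phi(K)$ is relatively compact. Schauder's theorem provides
$z=\Phi(z)$, and $x:=x_z$ satisfies
\begin{equation}\label{e:trunc}
x(t)=S(t)M(\rho x)+\int_0^tS(t-s)f(s,\rho x(s))\,ds,\qquad t\in[0,T].
\end{equation}

\medskip
\noindent STEP 2. \emph{This solution stays in $\Br$.} Suppose it does not. Then,
for a small $\varepsilon>0$, the maximum of
\[
\theta(t):=\|x(t)\|-\varepsilon t
\]
on $[0,T]$ exceeds $r$. Let it be attained at $\tau$. Since
$\theta(0)=\|M(\rho x)\|\le r$, we have $\tau>0$. Moreover $x(\tau)=\lambda y$
with $\lambda>1$ and $y=\rho x(\tau)$, $\|y\|=r$.

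The integrand in \eqref{e:trunc}, with $t=\tau$, is continuous in $s$ and equals
$f(\tau,y)$ at $s=\tau$. So \eqref{e:split} gives
\[
S(h)x(\tau-h)=\lambda y-hf(\tau,y)+o(h)\qquad\text{as }h\to0^+.
\]
As $S(h)$ is a contraction, $(T)$ implies
\[
\|x(\tau-h)\|\ \ge\ \lambda\Big\|y-\frac h\lambda f(\tau,y)\Big\|-o(h)
\ \ge\ \lambda r-o(h)\ =\ \|x(\tau)\|-o(h).
\]
Therefore $\theta(\tau-h)\ge\theta(\tau)+\varepsilon h-o(h)>\theta(\tau)$ for
small $h>0$, which contradicts the choice of $\tau$.

Hence $\rho x=x$, and \eqref{e:trunc} says that $x$ is a mild solution of
\eqref{e:eq} with $x(0)=M(x)$.
\end{proof}

\section{The nonlocal problem for the parabolic equation \eqref{e:PE}}
\label{s:application}

We first allow a general nonlocal condition, as in \cite[Theorem 4.1]{BMT}, and
then specialize it. For $b>L+|D|$ put
\[
\mu:=\max_{t\in[0,T]}|g(t,0)|,\qquad
r_0:=\frac{(L+\mu)\,|D|^{1/p}}{b-L-|D|}.
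\]

\begin{theorem}\label{t:PEgen}
Let \eqref{e:elliptic} and \eqref{e:gk} hold and let $b>L+|D|$. Suppose that $M$
satisfies $(m_0)$ and $(m_1)$ in $E=L^p(D)$ for some $r\ge r_0$. Then
\eqref{e:PE}-\eqref{e:D}-\eqref{e:nonlocal} has a solution with
$\|u(t,\cdot)\|_{L^p}\le r$ for all $t\in[0,T]$.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{t:main} with $A=A_p$ and $f(t,\eta)=F(t,\eta)-b\eta$. The
space $L^p(D)$ is reflexive, and $(A)$ was checked in Section~\ref{s:prelim}.

By \eqref{e:gk}, $|g(t,s)|\le L|s|+L+\mu$. By H\"older's inequality, the integral
operator in \eqref{e:F} has norm at most $|D|$ on $L^p(D)$. Since $r\ge r_0$,
\begin{equation}\label{e:Fbound}
\|F(t,\eta)\|\le(L+|D|)\,r+(L+\mu)|D|^{1/p}\le br
\qquad\text{for }\|\eta\|\le r.
\end{equation}
If $(t_n,\eta_n)\to(t,\eta)$ in $[0,T]\times L^p(D)$, then every subsequence has
a further subsequence along which $\eta_n\to\eta$ a.e., with a common majorant in
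$L^p(D)$. Along it $g(t_n,\eta_n)\to g(t,\eta)$ in $L^p(D)$ by dominated
convergence. So $F$ is continuous, and $(f)$ holds with $\nu=2br$.

Finally, for $\|\eta\|=r$ and $h>0$, the triangle inequality and
\eqref{e:Fbound} give
\[
\|\eta-hf(t,\eta)\|=\|(1+hb)\eta-hF(t,\eta)\|\ge(1+hb)r-hbr=r,
\]
which is $(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:PE}]
Take $r=r_0$, and
\[
M(x)=\frac1T\int_0^Tx(t)\,dt\quad\text{in case (i)},\qquad
M(x)=\sum_{i=1}^q\alpha_ix(t_i)\quad\text{in case (ii)}.
\]
In both cases $\|M(x)\|\le\max_t\|x(t)\|$, which gives $(m_0)$. Condition $(m_1)$
holds by dominated convergence in case (i), and because every $t_i$ is positive
in case (ii). Theorem~\ref{t:PEgen} now applies.
\end{proof}

\begin{remark}\label{r:direct}
For the parabolic equation alone, Step 2 can be replaced by a one-line estimate.
Apply Step 1, which does not use $(T)$, to $A_p-bI$ and $F$. It gives
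\[
x(t)=e^{-bt}S(t)M(\rho x)+\int_0^te^{-b(t-s)}S(t-s)F(s,\rho x(s))\,ds,
\]
and by \eqref{e:Fbound}
\[
\|x(t)\|\le e^{-bt}r+br\int_0^te^{-b(t-s)}\,ds=r.
\]
Thus $\rho x=x$. Inserting the formula for $x$ into $b\int_0^tS(t-s)x(s)\,ds$ and
using Fubini's theorem shows that $x$ is a mild solution of \eqref{e:AbPE}.
\end{remark}

\begin{remark}\label{r:misprint}
In the arXiv version of \cite{BMT}, the lower bound for $r$ in Theorem 4.1 is
printed with $|D|$ in place of $|D|^{1/p}$, while its proof uses $r>r_0$. For
$|D|\ge1$ the printed statement is contained in Theorem~\ref{t:PEgen}. For
$|D|<1$ the exponent cannot be omitted, as the following example shows.

Take $D=(0,\frac1{100})$, $p=2$, $T=1$, $b=2$, $k\equiv0$, $g\equiv1$, $L=1$ and
$a_{11}\equiv\delta>0$. Then $r=\frac3{100}$ exceeds the printed bound
$\frac2{99}$. Let $M(x)=0$ on $C([0,1],\Br)$ and $M(x)=x(0)+\mathbf 1$ elsewhere,
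where $\mathbf 1$ is the constant function. Conditions $(m_0)$ and $(m_1)$ hold,
and any solution must start at $0$ and remain in $\Br$. But the solution starting
at $0$ has $x(1)=\int_0^1e^{-2s}S_1(\delta s)\mathbf 1\,ds$, where $S_1$ is the
Dirichlet heat semigroup. As $\delta\to0$, its norm tends to $(1-e^{-2})/20>r$.
So there is no solution for small $\delta$.

Theorem~\ref{t:PE} is unaffected, since there $r$ can be chosen freely.
\end{remark}

\section{Bounding functions and condition $(T)$}\label{s:bounding}

Bounding functions come from the work of Gaines and Mawhin \cite{GM} on ordinary
differential equations. In \cite[Section 5]{BMT} they are adapted to mild
solutions, in order to keep the fixed points of a homotopy away from the boundary
of its domain. Our proof needs only the following consequence of convexity,
announced in Section~\ref{s:abstract}.

\begin{proposition}\label{p:bf}
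If \eqref{e:eq} has a bounding function $V$ on $\Br$, then $(T)$ holds.
\end{proposition}

\begin{proof}
Suppose that $\|x\|=r$, $t\in(0,T]$ and $x-h_0f(t,x)\in\Br$ for some $h_0>0$. By
convexity, $x+hf(t,x)\in\Br$ for all $h\in[-h_0,0)$. Then (V1) gives
$V(x+hf(t,x))/h\ge0$ for these $h$, contrary to (V2).
\end{proof}

No continuity of $V$ is used. The converse is false: $f\equiv0$ satisfies $(T)$
and admits no bounding function.

\begin{remark}
Condition $(T)$ is a pointwise dissipativity inequality in the form used by Kato
\cite{Kato}. It holds if, for each $t\in(0,T]$ and $\|x\|=r$, some $x^*\in E^*$
with $\|x^*\|=1$ and $\langle x^*,x\rangle=r$ satisfies
$\langle x^*,f(t,x)\rangle\le0$. Indeed, in that case
\[
\|x-hf(t,x)\|\ge\langle x^*,x-hf(t,x)\rangle\ge r.
\]
In a Hilbert space the requirement reads $\langle x,f(t,x)\rangle\le0$ for
$\|x\|=r$. Thus Theorem~\ref{t:main} also covers the criteria of
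\cite[Example 5.1]{BMT}, with their strict inequalities relaxed to weak ones.
\end{remark}

\end{document}
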